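\documentclass[aps,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath,bm}

\begin{document}

\title{NONLINEAR COMPTON SCATTERING ON CHANNELED PARTICLES WITH SPIN AND RECOIL: EXACT PROBABILITIES AND SPLITTING OF THE RESONANT HARMONICS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Photon emission by an ultrarelativistic channeled Dirac particle in a counter-propagating laser wave is calculated with spin, recoil and quantized transverse motion all retained. For a harmonic channel the sum over final states is done in closed form for any pulse and any detuning, including exact resonance. Near resonance, in a harmonic or weakly anharmonic channel, the Baier--Katkov formula is shown to miss a phase that stays finite as the recoil tends to zero and the quantum numbers tend to infinity. Each harmonic splits into an asymmetric comb of lines, whose positions and weights are found.
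\end{abstract}

\maketitle

\section{INTRODUCTION}

A fast particle trapped between crystal planes oscillates across the channel with a frequency $\Omega\propto\varepsilon^{-1/2}$, where $\varepsilon$ is its energy. A counter-propagating laser wave can drive this oscillation resonantly. Avetissian, Hatsagortsian, Mkrtchian and Sedrakian \cite{AHMS} proposed this as a source of $\gamma$ rays. They found that the emission then has the Nikishov--Ritus form \cite{NR}, with the intensity parameter $\xi$ replaced by $\xi/2\delta$, where $\delta$ is the relative detuning. Their result assumes a spinless particle, a photon energy $\omega\ll\varepsilon$, a harmonic channel, a monochromatic wave and $0<|\delta|\ll\min(1,\xi)$. A similar enhancement is known at cyclotron resonance \cite{Red,MB}.

Later work has treated parts of the full problem. Wistisen and Di Piazza included spin, recoil and transverse quantization for harmonic \cite{WD1} and realistic \cite{WD2} planar channels. They had no laser wave, and their spectra are sums over final levels. The Baier--Katkov (BK) formula \cite{BK,BKS}, which also follows from WKB wave functions \cite{DP}, covers general fields but treats the orbit classically. It is known to fail at small transverse quantum numbers \cite{WD1,WD2} and at large deflection angles \cite{Rai}.

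In this paper we obtain two results which, to our knowledge, are new. The first is the emission probability in a harmonic channel and an arbitrary laser pulse, with spin, recoil and transverse quantization, summed over final states in closed form [Eq.~(\ref{main1})]. For a monochromatic wave we also give all the partial probabilities [Eq.~(\ref{rate})], which were not written out in Ref.~\cite{AHMS}.

The second result concerns the resonance, and it allows an anharmonic frequency shift as large as the detuning. Recoil is there governed by the parameter $\omega/\varepsilon\delta^2$, so the condition $\omega\ll\varepsilon$ does not make it negligible. When this parameter is of order one, each line of Ref.~\cite{AHMS} becomes an asymmetric comb [Eq.~(\ref{main2})]. The BK formula fails to give this comb, although the deflection is small and the quantum numbers are large. We find the phase factor that corrects it [Eq.~(\ref{Theta})].

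Section II gives the wave functions. In Sec.~III we evaluate the first-order diagram for a general channel, then for a harmonic one, and finally at resonance. We use $\hbar=c=1$ and $e^2\simeq1/137$.

\section{Wave Function of a Channeled Dirac Particle in a Laser Pulse}

Let the particle move along $z$, and put $\tau=(t+z)/2$, $\zeta=t-z$ and ${\bf r}=(x,y)$. The channel is described by the potential energy $U({\bf r})$, and the wave by the transverse vector ${\bf a}(\tau)=e{\bf A}$. We take $\Psi\propto e^{-i\varepsilon\zeta}$. The conserved quantity $\varepsilon=(E+p_z)/2$ is practically the energy, and $\gamma=\varepsilon/m$.

As in light-front electrodynamics \cite{BKSo}, we introduce $\Psi_\pm=\frac12(1\pm\hat\alpha_z)\Psi$, where $\hat{\bm\alpha}$ and $\hat\beta$ are the Dirac matrices. The Dirac equation becomes
\begin{equation}
(i\partial_\tau-U)\Psi_+=Q\Psi_-,\qquad (2\varepsilon-U)\Psi_-=Q\Psi_+,
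\end{equation}
with $Q(\bm\pi)=\hat{\bm\alpha}\cdot\bm\pi+\hat\beta m$ and $\bm\pi=-i\nabla_{\bf r}-{\bf a}$.

We neglect $U$ beside $2\varepsilon$ in the second equation. This is the usual channeling approximation; $U/\varepsilon\sim10^{-8}$ at GeV energies. The resulting system is the Dirac equation for the potential $eA^0=-eA^z=U/2$. Below, ``exact'' refers to this system and to first order in the radiation field. Since $Q^2=\bm\pi^2+m^2$,
\begin{equation}
\Psi_-=\frac{Q}{2\varepsilon}\Psi_+,\qquad i\partial_\tau\Psi_+=H\Psi_+,\qquad
H=Q\frac1{2\varepsilon}Q+U=\frac{\bm\pi^2+m^2}{2\varepsilon}+U. \label{H}
\end{equation}
Thus $\Psi_+$ is a constant spinor times a scalar function $\psi$. The flux through a surface $\tau={\rm const}$ is $|\psi|^2$, so $\psi$ is normalized as a Schr\"odinger wave function.

Now let $U=\kappa x^2/2$ and ${\bf a}=a{\bf e}_x$. Define
\begin{equation}
h=\frac{p^2}{2\varepsilon}+\frac{\kappa x^2}2,\qquad \Omega=\sqrt{\kappa/\varepsilon},\qquad\lambda=\varepsilon\Omega,\qquad D(X,P)=e^{i(Px-Xp)},
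\end{equation}
where $p=-i\partial_x$, and let $|s\rangle$ be the eigenstates of $h$. Extracting the factor $e^{iax}$ from $\psi$ turns the wave into a uniform force $F=-\dot a$. Let $X(\tau)$ be any solution of $\varepsilon\ddot X+\kappa X=F$. The known solution for a driven oscillator \cite{Hus} gives
\begin{equation}
\psi_s=\exp\Big\{i\Big[ax+p_yy-E_s\tau+\frac12\int^\tau FX\,d\tau\Big]\Big\}D(X,\varepsilon\dot X)|s\rangle, \label{psi}
\end{equation}
with $E_s=(m^2+p_y^2)/2\varepsilon+\Omega(s+\frac12)$. A component $a_y$ only replaces $p_y^2\tau$ by $\int(p_y-a_y)^2d\tau$ in the phase.

\section{Compton Scattering with Spin and Recoil}

\subsection{First-order diagram}

Let the photon have transverse momentum ${\bf k}$, and put $\omega=(k^0+k_z)/2$. The final particle has $\varepsilon'=\varepsilon-\omega$, and primes will refer to it. In the gauge $A^0+A^z=0$, the emitted wave with real transverse polarization ${\bf e}$ is
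\begin{equation}
({\bf A}_\perp,\;A^0-A^z)=\sqrt{\frac{2\pi}{\omega}}\Big({\bf e},\;\frac{{\bf e}\cdot{\bf k}}\omega\Big)
e^{i(\omega\zeta+{\bf k}^2\tau/2\omega-{\bf k}\cdot{\bf r})}.
\end{equation}
The density of photon states is $d\omega\,d^2k/(2\pi)^3$. We vary $H=Q(2\varepsilon)^{-1}Q+U$ to first order in this field. Up to a phase, the amplitude is
\begin{equation}
e\sqrt{\frac{2\pi}\omega}\int d\tau\,g(\tau)\,e^{i{\bf k}^2\tau/2\omega}
\langle\psi'|e^{-i{\bf k}\cdot{\bf r}}\,\Gamma|\psi\rangle, \label{amp}
\end{equation}
where
\[
\Gamma=\frac{{\bf e}\cdot{\bf k}}\omega-\frac{(\hat{\bm\alpha}\cdot{\bf e})Q(\bm\pi)}{2\varepsilon}
-\frac{Q(\bm\pi-{\bf k})(\hat{\bm\alpha}\cdot{\bf e})}{2\varepsilon'}.
\]
The smooth real window $g$ selects the observation interval. Radiation from the crystal faces is not considered.

Put ${\bf w}={\bf k}/\omega-\bm\pi/\varepsilon$, so that ${\bf k}/\omega-(\bm\pi-{\bf k})/\varepsilon'=\varepsilon{\bf w}/\varepsilon'$. Using $\hat\alpha_i\hat\alpha_j=\delta_{ij}+i\epsilon_{ij}\Sigma_z$ for transverse indices, we get
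\begin{equation}
2\varepsilon'\Gamma=(\varepsilon+\varepsilon')\,{\bf e}\cdot{\bf w}-i\omega\Sigma_z({\bf e}\times{\bf w})_z
+\frac{\omega}{\gamma}(\hat{\bm\alpha}\cdot{\bf e})\hat\beta .
\end{equation}
The cross terms between these three matrices are traceless. After averaging over the initial spin and summing over the final spin and ${\bf e}$, the product $\Gamma^\dagger\cdots\Gamma$ therefore becomes $c_1w_i\cdots w_i+c_0\cdots$, with
\begin{equation}
c_1=\frac{\varepsilon^2+\varepsilon'^2}{2\varepsilon'^2},\qquad c_0=\frac{\omega^2}{2\gamma^2\varepsilon'^2}.
\end{equation}

By completeness, the sum over $\psi'$ gives the evolution operator of the final particle. Together with the photon exponentials, it is generated by
\begin{equation}
H_f=\frac{(\bm\pi-{\bf k})^2+m^2}{2\varepsilon'}+U+\frac{{\bf k}^2}{2\omega}
=H+\frac{\varepsilon\omega}{2\varepsilon'}({\bf w}^2+\gamma^{-2}). \label{Hf}
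\end{equation}
Passing to the Heisenberg picture of $H$, we obtain for any channel and any pulse
\begin{equation}
d{\cal P}=\frac{e^2}{4\pi^2}\frac{d\omega\,d^2k}{\omega}\iint d\tau_1d\tau_2\,g(\tau_1)g(\tau_2)\,{\cal K}(\tau_2,\tau_1). \label{P}
\end{equation}
Here ${\cal K}(\tau_1,\tau_2)={\cal K}^*(\tau_2,\tau_1)$, and for $\tau_2>\tau_1$
\begin{equation}
{\cal K}=c_1\langle w_i(\tau_2)\,{\cal S}\,w_i(\tau_1)\rangle+c_0\langle{\cal S}\rangle,\qquad
{\cal S}={\rm T}\exp\Big\{-\frac{i\varepsilon\omega}{2\varepsilon'}\int_{\tau_1}^{\tau_2}[{\bf w}^2(\tau)+\gamma^{-2}]d\tau\Big\}. \label{K}
\end{equation}
This is the light-front form of the operator expression underlying the BK method \cite{BK}; see also Ref.~\cite{Zak}. The BK formula results when ${\bf w}$ is replaced by its value $\bar{\bf w}$ on a classical orbit. Then ${\cal S}$ becomes $e^{-i\Phi}$, where
\begin{equation}
\Phi=\frac{\varepsilon\omega}{2\varepsilon'}\int_{\tau_1}^{\tau_2}(\bar{\bf w}^2+\gamma^{-2})\,d\tau .
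\end{equation}
We now evaluate (\ref{K}) without this replacement.

\subsection{Harmonic channel and arbitrary pulse}

Take the states (\ref{psi}) with weights $(1-q)q^s$, $0\le q<1$. The result for a single level $s$ is then the coefficient of $q^s$ in ${\cal K}/(1-q)$. Coherent states correspond to $q=0$ and a suitable choice of $X$.

We have ${\bf w}=\bar{\bf w}-{\bf e}_xp/\varepsilon$, where $\bar{\bf w}$ belongs to the orbit $X$ and $p$ evolves with $h$. Since $h+\omega p^2/2\varepsilon\varepsilon'=h'$,
\begin{equation}
{\cal S}=e^{-i\Phi}e^{ih\tau_2}\,{\rm T}\exp\Big\{-i\int_{\tau_1}^{\tau_2}(h'-fp)\,d\tau\Big\}e^{-ih\tau_1},\qquad f=\frac\omega{\varepsilon'}\bar w_x .
\end{equation}
Let $T=\tau_2-\tau_1$, and let $\sigma\in[-T/2,T/2]$ be the time counted from the midpoint. In the interaction picture of $h'$, all the averages we need have the form
\begin{equation}
{\rm Tr}\big[R\,e^{-ih'T/2}\,{\cal O}\,e^{-ih'T/2}\big]\equiv Z\langle\!\langle{\cal O}\rangle\!\rangle,\qquad
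R=(1-q)e^{i\Omega T/2}\tilde q^{\,c^\dagger c}.
\end{equation}
Here $\langle\!\langle1\rangle\!\rangle=1$, $\tilde q=qe^{i\Omega T}$ and $c=(\lambda x+ip)/\sqrt{2\lambda}$. This functional is Gaussian. By Wick's theorem it is enough to find $Z$ and $G(\sigma,\sigma')=\langle\!\langle{\rm T}\,p(\sigma)p(\sigma')\rangle\!\rangle$. Define
\begin{equation}
r=\frac{1+\tilde q}{1-\tilde q},\quad r_\pm=r\Big(\frac{\Omega'}\Omega\Big)^{\pm1},\quad
\varphi=\frac{\Omega'T}2,\quad d_\pm=\cos\varphi+ir_\pm\sin\varphi .
\end{equation}

In the variables $x_\pm=(x_2\pm x_1)/\sqrt2$, the Mehler kernels of $\tilde q^{\,c^\dagger c}$ and $e^{-ih'T}$ are
\[
\sqrt{\frac{\lambda}{\pi(1-\tilde q^2)}}\;e^{-\lambda(x_+^2/r+rx_-^2)/2},\qquad
\sqrt{\frac{\lambda'}{2\pi i\sin2\varphi}}\;e^{i\lambda'(x_-^2\cot\varphi-x_+^2\tan\varphi)/2}.
\]
We integrate their product over $x_\pm$ and use $\lambda/\lambda'=\Omega'/\Omega$. This gives
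\begin{equation}
Z=\frac{(1-q)\,e^{i\Omega T/2}}{(1-\tilde q)\sqrt{d_+d_-}},
\end{equation}
with the root continued from the value 1 at $T=0$.

The function $G$ obeys $(\partial_\sigma^2+\Omega'^2)G=-i\kappa\,\delta(\sigma-\sigma')$. Its boundary conditions follow from $cR=\tilde qRc$ and the cyclic property of the trace. Inside an average, $c(\tau_1)=\tilde q\,c(\tau_2)$ and $c^\dagger(\tau_2)=\tilde q\,c^\dagger(\tau_1)$. With $x=-\dot p/\kappa$, the difference and sum of these relations give
\[
G_2+G_1=\frac{ir}\Omega(\dot G_2-\dot G_1),\qquad \dot G_2+\dot G_1=-ir\Omega\,(G_2-G_1),
\]
where the indices $1,2$ mean $\sigma=\mp T/2$. The solution is
\begin{equation}
G=\frac{\lambda'}2\big[C_+\cos\Omega'\sigma\cos\Omega'\sigma'+C_-\sin\Omega'\sigma\sin\Omega'\sigma'-i\sin\Omega'|\sigma-\sigma'|\big],
\end{equation}
with $C_\pm=(r_\pm\cos\varphi+i\sin\varphi)/d_\pm$. Wick's theorem now yields our first result:
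\begin{equation}
{\cal K}=Z\exp\Big\{-i\Phi-\frac12\iint f(\sigma)G(\sigma,\sigma')f(\sigma')\,d\sigma d\sigma'\Big\}
\Big\{c_0+c_1\Big[{\bf W}_2\cdot{\bf W}_1+\frac{G(\frac T2,-\frac T2)}{\varepsilon^2}\Big]\Big\}, \label{main1}
\end{equation}
\[
{\bf W}_{1,2}=\bar{\bf w}(\tau_{1,2})-\frac{i{\bf e}_x}\varepsilon\int G(\mp\tfrac T2,\sigma)f(\sigma)\,d\sigma .
\]

Equations (\ref{P}) and (\ref{main1}) hold for all $0<\omega<\varepsilon$ and for any intensity, envelope and polarization of the wave. The wave enters only through the classical orbit of the initial particle. Since ${\rm Re}\,r>0$, the denominators $d_\pm$ never vanish, and the formula is regular at exact resonance. Setting $Z=1$ and $G=0$ gives the BK formula.

\subsection{Monochromatic wave}

Let $a=-m\xi\cos\theta$, where $\theta=\nu\tau$ and $\nu$ is twice the laser frequency. Let the initial $p_y$ be zero. For $\nu\ne\Omega,\Omega'$ we use (\ref{psi}) with the periodic orbits $X=(v/\nu)\sin\theta$ and $X'=(v'/\nu)\sin\theta$, where
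\begin{equation}
v=\frac{m\xi\nu^2}{\varepsilon\nu^2-\kappa},\qquad v'=\frac{m\xi\nu^2}{\varepsilon'\nu^2-\kappa},\qquad m\xi(v'-v)=\omega vv'.
\end{equation}
The action phases in (\ref{amp}) combine into
\[
\frac12\int F(X-X')\,d\tau=\omega vv'\Big(\frac\tau4-\frac{\sin2\theta}{8\nu}\Big).
\]
The composition law of displacement operators gives
\[
D^\dagger(X',\varepsilon'\dot X')\,e^{-ik_xx}D(X,\varepsilon\dot X)
=D(\tilde X,\tilde P)\exp\Big\{-\frac{ik_x}2(X+X')+\frac{i\omega vv'}{4\nu}\sin2\theta\Big\},
\]
with $\tilde X=(v-v')\sin\theta/\nu$ and $\tilde P=(\varepsilon v-\varepsilon'v')\cos\theta-k_x$. We expand the periodic factors in a Fourier series and let the window become long. The rate of the transition $s\to s'$ is
\begin{equation}
dW_{ss'}=\frac{e^2}{2\pi}\frac{d\omega\,d^2k}\omega\sum_\ell\delta({\cal E}-\ell\nu)
\Big[\Big(c_0+c_1\frac{k_y^2}{\omega^2}\Big)|M_0|^2+c_1|M_1|^2\Big], \label{rate}
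\end{equation}
where
\begin{equation}
{\cal E}=\frac{{\bf k}^2}{2\omega}+\frac{k_y^2}{2\varepsilon'}+\frac{m^2\omega}{2\varepsilon\varepsilon'}+\frac{\omega vv'}4
+\Omega'(s'+\tfrac12)-\Omega(s+\tfrac12), \label{E}
\end{equation}
\begin{equation}
M_n=\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,e^{i(\ell\theta-\alpha\sin\theta+\beta\sin2\theta)}
\langle s'|D(\tilde X,\tilde P)\Big(\frac{k_x}\omega-v\cos\theta-\frac p\varepsilon\Big)^n|s\rangle ,
\end{equation}
and $\alpha=k_x(v+v')/2\nu$, $\beta=\omega vv'/8\nu$.

Here $\langle s'|$ is an eigenstate of $h'$, and $p$ only shifts $s$ by one. All the matrix elements therefore follow from one Gaussian integral over the generating functions of the two sets of Hermite functions. With $L=\lambda+\lambda'$, it is
\begin{align}
\sum_{s,s'}\frac{z^sz'^{s'}}{\sqrt{s!\,s'!}}\langle s'|D(X,P)|s\rangle
=\Big(\frac{4\lambda\lambda'}{L^2}\Big)^{1/4}\exp\Big\{&\frac{(\lambda X+iP+\sqrt{2\lambda}\,z+\sqrt{2\lambda'}\,z')^2}{2L}\nonumber\\
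&-\frac{\lambda X^2+iPX+z^2+z'^2}2-\sqrt{2\lambda}\,zX\Big\}.
\end{align}

\subsection{Resonance case}

We now allow the planar channel to be anharmonic, with ${\bf a}=a{\bf e}_x$ and $p_y=0$. Introduce the dimensionless variables
\begin{equation}
\rho=\frac{\sqrt{\varepsilon\nu}}m,\quad Y=\frac{\varepsilon\nu x}m,\quad P=\frac{\pi_x}m,\quad
\eta=\frac{m^2\omega}{2\varepsilon\varepsilon'\nu},\quad \bm\vartheta=\frac{\gamma{\bf k}}\omega .
\end{equation}
Then $[Y,P]=i\rho^2$ and $\omega/\varepsilon'=2\eta\rho^2$. With the wave written as a force, and up to a constant,
\begin{equation}
\frac H\nu=\frac1{\rho^2}\Big[\frac{P^2+Y^2}2+\rho V(Y,\theta)\Big],\qquad
\rho V=\frac\varepsilon{m^2}\Big[U-\frac{\varepsilon\nu^2x^2}2-Fx\Big].
\end{equation}
We let $\rho\to0$ under three assumptions.

(i) The derivatives $V_Y(0,\theta)$, $V_{YY}$ and $V_{YYY}$ are continuous and bounded uniformly in $\rho$. Thus the detuning, the anharmonicity and $\xi$ are all $O(\rho)$.

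(ii) The variables $\eta$ and $\bm\vartheta$ are bounded, and $g=g_0(\rho\theta)$ with $g_0$ smooth and of compact support. The observation thus lasts $O(1/\rho)$ periods.

(iii) The particle is a packet on a classical orbit $(Y_c,P_c)$ with bounded initial data. That is, $Y=Y_c+\rho u$ and $P=P_c+\rho p$ with $[u,p]=i$, and at $\theta=0$ the state is a fixed Schwartz function of $u$. From here on $p$ is dimensionless.

In this limit the recoil vanishes as $\rho^2$, and an orbit of finite amplitude contains of order $\rho^{-2}$ transverse quanta. The usual conditions for the BK formula are therefore met.

\subsubsection*{Arbitrary pulse}

Put ${\bf b}(\theta)=\bm\vartheta-P_c{\bf e}_x$, so that $\gamma{\bf w}={\bf b}-\rho p\,{\bf e}_x$. In the frame displaced along the orbit, and up to a common number, $H$ and $H_f$ of Eq.~(\ref{Hf}) become
\begin{equation}
\frac H\nu=h_2+h_3,\qquad
\frac{H_f}\nu=h_2+h_3+\eta(1+{\bf b}^2)-2\eta\rho\,b_xp+\eta\rho^2p^2 .
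\end{equation}
Here $h_2=\frac12[p^2+u^2+\rho V_{YY}(Y_c,\theta)u^2]$, and the Taylor remainder obeys $|h_3|\le C\rho^2|u|^3$. Constants $C$ do not depend on $\rho$. By Gronwall's inequality the orbit, and hence ${\bf b}$, stays bounded for $|\theta|\le C/\rho$. We need two estimates on this interval.

First, in the exact state,
\[
\frac d{d\theta}\langle u^2+p^2\rangle=-2\,{\rm Re}\big\langle p\,[V_Y(Y_c+\rho u)-V_Y(Y_c)]\big\rangle .
\]
The right side is at most $C\rho\langle u^2+p^2\rangle$ in modulus, so $\|p\psi\|$ stays bounded. Since ${\cal S}$ is unitary, replacing the two outer factors $\gamma{\bf w}$ in (\ref{K}) by ${\bf b}$ costs $O(\rho)$. Also $c_1=1+O(\rho^2)$ and $\gamma^2c_0=O(\rho^4)$.

Second, omit $h_3$ and $\eta\rho^2p^2$. The remaining generators move $(u,p)$ by affine maps, whose equations differ from those of a rotation by coefficients $O(\rho)$. These maps are bounded on the interval, and so are $\|u^3\psi\|$ and $\|p^2\psi\|$ along the truncated evolution. By Duhamel's formula, the error in the state is at most the time integral of the norms of the omitted terms acting on the truncated state. This is $O(\rho^2)\cdot O(1/\rho)=O(\rho)$.

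It follows that
\begin{equation}
\gamma^2{\cal K}={\bf b}(\theta_2)\cdot{\bf b}(\theta_1)\,e^{-i\Phi}\chi+O(\rho),\qquad
\chi=\Big\langle{\rm T}\exp\Big\{2i\eta\rho\int_{\theta_1}^{\theta_2}b_x\,p(\theta)\,d\theta\Big\}\Big\rangle, \label{chi}
\end{equation}
uniformly on the window, with $p(\theta)$ evolving under $h_2$. The commutator ${\cal R}(\theta,\theta')=i[p(\theta),p(\theta')]$ is a real number. It equals $-\partial p(\theta)/\partial u(\theta')$ for the linearized classical motion. The time ordering can therefore be removed at the price of a phase $e^{i\Theta}$.

The unordered exponent is linear in the initial $u$ and $p$. Its exponential thus has the same mean as the corresponding classical expression averaged over the initial Wigner function. On the classical orbit starting at $(u_0,p_0)$, Gronwall's inequality gives $P=P_c+\rho p(\theta)+O(\rho^2(u_0^2+p_0^2))$. The BK phase on that orbit is consequently $\Phi-2\eta\rho\int b_xp\,d\theta+O(\rho(u_0^2+p_0^2))$. Let $\overline{\cal K}_{BK}$ be the BK kernel averaged over the Wigner function, which decreases rapidly by (iii). We have shown that
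\begin{equation}
{\cal K}=e^{i\Theta}\,\overline{\cal K}_{BK}+O(\rho/\gamma^2),\qquad
\Theta=2\eta^2\rho^2\int_{\theta_1}^{\theta_2}\!d\theta\int_{\theta_1}^{\theta}\!d\theta'\,b_x(\theta)\,{\cal R}(\theta,\theta')\,b_x(\theta'). \label{Theta}
\end{equation}
The phase $\Theta$ does not depend on the shape of the packet. At resonance the double integral is of order $\rho^{-2}$, so $\Theta$ survives the limit, as we now show.

\subsubsection*{Splitting of the harmonics}

For the monochromatic wave, $\rho V=\rho V_0(Y)+\xi Y\sin\theta$. We keep $V_0$ and $\xi/\rho$ fixed and use the first-order averaging theorems \cite{SVM}. They concern a system $dz/d\theta=\rho f(z,\theta)$ with $f$ periodic in $\theta$ and twice continuously differentiable in $z$. Its solutions stay within $O(\rho)$ of bounded solutions of the averaged system, with the same initial data, for $\theta=O(1/\rho)$. Each nondegenerate stationary point of the averaged system lies within $O(\rho)$ of an exact periodic solution.

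Put $Y=A\sin\theta+B\cos\theta$ and $P=A\cos\theta-B\sin\theta$. The averaged Hamiltonian of the canonical pair $(B,A)$ is
\[
\rho\bar V\big(\sqrt{A^2+B^2}\big)+\frac{\xi A}2,\qquad \bar V(K)=\int_{-\pi}^\pi\frac{d\theta}{2\pi}V_0(K\sin\theta).
\]
It is stationary at $B=0$, $A=K\neq0$ if
\begin{equation}
2K\delta(K)=\xi,\qquad \delta(K)=-\frac\rho K\frac{d\bar V}{dK}.
\end{equation}
To first order, $\delta(K)$ is the relative detuning of $\nu$ from the frequency of free oscillations of amplitude $K$. The Hessian at this point is ${\rm diag}(-\delta_1,-\delta)$ in $(A,B)$, with $\delta_1=d(K\delta)/dK$. We take a stable point, $\delta\delta_1>0$, and define
\begin{equation}
\delta_*={\rm sgn}(\delta)\sqrt{\delta\delta_1},\qquad
S=\frac{\eta^2\rho^2K^2}{2\delta_1\delta_*}=\frac\omega{\varepsilon'}\,\frac{\eta K^2}{4\delta_1\delta_*}. \label{S}
\end{equation}
The number $S$ stays finite as $\rho\to0$. In a harmonic channel $\delta_1=\delta_*=\delta$.

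For $(Y_c,P_c)$ we choose the exact periodic orbit near this point, so that $P_c=K\cos\theta+O(\rho)$. Write $u=\hat A\sin\theta+\hat B\cos\theta$ and $p=\hat A\cos\theta-\hat B\sin\theta$. To $O(\rho)$, the operators $\hat A$ and $\hat B$ evolve with
\begin{equation}
\bar h=-\tfrac12(\delta_1\hat A^2+\delta\hat B^2),\qquad [\hat B,\hat A]=i .
\end{equation}
The eigenvalues of $\bar h$ are $-\delta_*(s+\frac12)$. Let the packet be in its level $s$, which generalizes the state (\ref{psi}).

In $\chi$ we may replace $b_xp$ by its period average $-K\hat A/2$. Indeed, each omitted term is a periodic function of zero mean times a function with derivative $O(\rho)$. One integration by parts shows that it contributes $O(\rho)$, both to the single integral and to $\Theta$. With $\theta_{21}=\theta_2-\theta_1$, we get
\[
\chi=\langle s|e^{i\bar h\theta_{21}}e^{-i(\bar h+\eta\rho K\hat A)\theta_{21}}|s\rangle+O(\rho).
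\]
Completing the square shows that $\bar h+\eta\rho K\hat A$ is the oscillator $\bar h$, displaced by $\eta\rho K/\delta_1$ in $\hat A$ and shifted in energy by $S\delta_*$. The squared displacement, in units of quanta, is $S$. The standard overlaps of displaced oscillator states \cite{CG} then give, up to $O(\rho)$,
\begin{equation}
\chi=\sum_{j\ge-s}p_j\,e^{i(j-S)\phi}=e^{iS(\sin\phi-\phi)}\,e^{-S(1-\cos\phi)}L_s\big(2S(1-\cos\phi)\big). \label{char}
\end{equation}
Here $\phi=\delta_*\theta_{21}$ and
\begin{equation}
p_j=\frac{s_<!}{s_>!}\,S^{|j|}e^{-S}\big[L_{s_<}^{|j|}(S)\big]^2,\qquad \sum_jp_j=1,
\end{equation}
where $L_s^{k}$ are Laguerre polynomials, and $s_<$, $s_>$ are the smaller and the larger of $s$ and $s+j$. The first factor on the right of (\ref{char}) is $e^{i\Theta}$.

It remains to insert (\ref{chi}) and (\ref{char}) in (\ref{P}). Let $\mu=1+\vartheta^2+\overline{P_c^2}$, where the bar is the average over the exact periodic orbit and $\overline{P_c^2}=K^2/2+O(\rho)$. Since $\overline{P_c}=0$, the phase $\Phi$ is the increment of
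\[
\eta\mu\theta-\alpha\sin\theta+\beta\sin2\theta+O(\rho),\qquad \alpha=2\eta K\vartheta_x,\quad\beta=\eta K^2/4 .
\]
For each $j$ the double integral in (\ref{P}) factorizes. Near the $N$th harmonic, where $\eta\mu-N=O(\rho)$, only one Fourier component of the periodic factor contributes at leading order. It equals $\bm\vartheta\Lambda_0-K\Lambda_1{\bf e}_x$, with
\[
\Lambda_n=\int_{-\pi}^\pi\frac{d\theta}{2\pi}\cos^n\theta\;e^{i(\alpha\sin\theta-\beta\sin2\theta-N\theta)} .
\]
The derivative of this exponential integrates to zero, so $(1+\vartheta^2)\Lambda_0-2K\vartheta_x\Lambda_1+K^2\Lambda_2=O(\rho)$. We use this to simplify $|\bm\vartheta\Lambda_0-K\Lambda_1{\bf e}_x|^2$. The measure is $d\omega\,d^2k/(\omega\gamma^2\nu^2)=4\eta\,d\eta\,d^2\vartheta\,[1+O(\rho^2)]$. Our second result is then
\begin{align}
\frac{d{\cal P}}{d\eta\,d^2\vartheta}=\frac{e^2\eta}{\pi^2\rho^2}\Big\{&\big[-\Lambda_0^2+K^2(\Lambda_1^2-\Lambda_0\Lambda_2)\big]\nonumber\\
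&\times\sum_{j\ge-s}p_j\,\Big|\hat g_0\Big(\frac{\eta\mu-N-(j-S)\delta_*}\rho\Big)\Big|^2+O(\rho)\Big\}, \label{main2}
\end{align}
where $\hat g_0(x)=\int g_0(t)e^{ixt}dt$ and $S$ is taken at $\eta=N/\mu$.

If the window covers many beat periods $2\pi/|\delta_*|$, the $N$th harmonic is resolved into lines of relative weights $p_j$ at
\begin{equation}
\omega_{Nj}=\frac{2\gamma^2\nu}{\mu}\big[N+(j-S)\delta_*\big]. \label{lines}
\end{equation}
For $s=0$ the weights are Poissonian, $p_j=e^{-S}S^j/j!$. The physical cause is that recoil changes the channel frequency by the fraction $\omega/2\varepsilon$. Near resonance this shifts the forced orbit by a distance comparable with the zero-point amplitude. The emission is thus a Franck--Condon transition, and $S$ is its Huang--Rhys factor \cite{HR}. Spectra of the same mathematical type occur for a qubit coupled to a driven cavity \cite{Gam}.

For a harmonic channel, Eq.~(\ref{rate}) gives an independent check. There $v'-v\simeq v\omega/2\varepsilon\delta$, so that $\lambda\tilde X^2/2+\tilde P^2/2\lambda\to S$ and $\omega v(v'-v)/4\simeq S\delta\nu$. Putting $s'=s+j$ and $\ell=N+j$ in (\ref{E}) reproduces (\ref{lines}).

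We can now compare with the earlier formulas. The square bracket in (\ref{main2}), with $K=\xi/2\delta$, has the form found in Ref.~\cite{AHMS}. (Our $\alpha$ and $\beta$ are those of the classical forced orbit and differ from the ones printed there.) Since the $p_j$ sum to one, this bracket gives the total strength of the comb. The harmonic is a single line, however, only if $(2s+1)S\ll1$. For $K\sim\eta\sim1$ and a low level of a harmonic channel, this requires $\omega/\varepsilon\ll\delta^2$.

Expanding (\ref{char}) in $\phi$ shows that the offset $j-S$ has mean zero, variance $(2s+1)S$ and third moment $S$. The third moment does not depend on $s$, so it is the same for any mixture of levels. The Wigner-averaged BK formula lacks the factor $e^{i\Theta}$ and gives a symmetric comb at integer offsets. No other distribution of orbits at distance $O(\rho)$ helps, because each such orbit only modulates the phase sinusoidally and produces symmetric sidebands. For $s=0$ the BK weights are $e^{-S}I_j(S)$, with $I_j$ the modified Bessel function. At $S=1$ the three predictions are:
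\begin{center}
\begin{tabular}{lccccc}
\hline
offset in units of $\delta_*$ & $-2$ & $-1$ & $0$ & $1$ & $2$\\
\hline
Ref.~\cite{AHMS} & 0 & 0 & 1 & 0 & 0\\
Wigner-averaged BK\quad & \ 0.050\ & \ 0.208\ & \ 0.466\ & \ 0.208\ & \ 0.050\ \\
Eq.~(\ref{main2}) & 0 & 0.368 & 0.368 & 0.184 & 0.061\\
\hline
\end{tabular}
\end{center}

To indicate the scales, take a 5 GeV positron in a parabolic well of depth 23 eV and width 1.92 \AA, as for the (110) planes of silicon. Then $\Omega\simeq0.2$ eV and $\rho\simeq0.06$. For $K=0.5$ the forward first harmonic lies near 33 MeV, so the recoil is below one percent. Yet (\ref{S}) gives $S\simeq1$ at $\delta=0.02$, within the range of detunings considered in Ref.~\cite{AHMS}. The beat length is about 0.3 mm.

These numbers are only an estimate. The corrections to the limit are appreciable at such $\rho$, and precise values should be taken from (\ref{main1}) or (\ref{rate}). Resolving the comb also requires particles in low levels $s$. Incoherent scattering, emission of several photons and optical damage of the crystal lie outside the model.

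\begin{thebibliography}{99}
\bibitem{AHMS} A. K. Avetissian, K. Z. Hatsagortsian, G. F. Mkrtchian, and Kh. V. Sedrakian, arXiv:quant-ph/0108140.
\bibitem{NR} A. I. Nikishov and V. I. Ritus, Sov. Phys. JETP {\bf 19}, 529 (1964).
\bibitem{Red} P. J. Redmond, J. Math. Phys. {\bf 6}, 1163 (1965).
\bibitem{MB} R. A. Melikian and D. P. Barber, arXiv:physics/9903007.
\bibitem{WD1} T. N. Wistisen and A. Di Piazza, arXiv:1805.05167.
\bibitem{WD2} T. N. Wistisen and A. Di Piazza, arXiv:1904.02997.
\bibitem{BK} V. N. Baier and V. M. Katkov, Sov. Phys. JETP {\bf 26}, 854 (1968).
\bibitem{BKS} V. N. Baier, V. M. Katkov, and V. M. Strakhovenko, {\it Electromagnetic Processes at High Energies in Oriented Single Crystals} (World Scientific, 1998).
\bibitem{DP} A. Di Piazza, arXiv:2102.06692.
\bibitem{Rai} E. Raicher, S. Eliezer, C. H. Keitel, and K. Z. Hatsagortsyan, arXiv:1810.07523.
\bibitem{BKSo} J. D. Bjorken, J. B. Kogut, and D. E. Soper, Phys. Rev. D {\bf 3}, 1382 (1971).
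\bibitem{Hus} K. Husimi, Prog. Theor. Phys. {\bf 9}, 381 (1953).
\bibitem{Zak} B. G. Zakharov, JETP Lett. {\bf 63}, 952 (1996).
\bibitem{SVM} J. A. Sanders, F. Verhulst, and J. Murdock, {\it Averaging Methods in Nonlinear Dynamical Systems}, 2nd ed. (Springer, 2007). The expansion about a classical orbit used for Eq.~(\ref{chi}) follows the method of K. Hepp, Commun. Math. Phys. {\bf 35}, 265 (1974).
\bibitem{CG} K. E. Cahill and R. J. Glauber, Phys. Rev. {\bf 177}, 1857 (1969).
\bibitem{HR} K. Huang and A. Rhys, Proc. R. Soc. London A {\bf 204}, 406 (1950).
\bibitem{Gam} J. Gambetta {\it et al.}, Phys. Rev. A {\bf 74}, 042318 (2006).
\end{thebibliography}

\end{document}
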